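\documentclass[aps,floats,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\rts{\sqrt s}
\def\lbar{\overline\Lambda}
\def\lnda{\Lambda_{\rm NDA}}
\def\pcal{{\cal P}}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}
\title{KK Gravitons and Unitarity Violation for an Arbitrary Warp Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mass $m_1$ and inverse coupling $\Lambda_1$ of the
lightest Kaluza-Klein (KK) graviton limit the perturbative range of every
regular 5D warped model with matter on an end brane, provided the bulk obeys
the null energy condition. The warp factor and the stabilizing potential
need not be known. We prove that the sum of KK exchanges at spacelike momentum
is never smaller than in a flat extra dimension with the same $m_1$ and
$\Lambda_1$. Photon scattering then violates tree-level unitarity unless
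$y^2\ln(\sinh\pi y/\pi y)\le 8\pi\Lambda_1^2/m_1^2$, where $y=\rts/m_1$.
For every curvature, this general limit is stronger than the one found by
Grzadkowski and Gunion for the Randall-Sundrum (RS) metric. We also prove
a lower bound on the KK couplings in every broad mass window. When all
Standard Model channels are combined, it gives a limit that tends to
$1.19\,(m_1\Lambda_1^2)^{1/3}$ for $m_1\ll\Lambda_1$, uniformly over
geometries. In the same regime the RS limit is 0.49 times that of
Grzadkowski and Gunion. Both general limits are attained by the flat
interval, the second asymptotically.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The Standard Model (SM) does not explain why the weak scale is so far below
the Planck scale. Randall and Sundrum (RS) proposed that the ratio is a
gravitational redshift between two branes that bound a slice of
AdS$_5$~\cite{RS}. A realistic version needs bulk fields to fix the distance
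between the branes~\cite{GW}, and these fields deform the
metric~\cite{DFGK}. Since their potential is unknown, one would like to have
statements about the model that do not depend on the warp factor.

We consider the action
\beq
S=\frac{M_5^3}{2}\int d^4x\int_0^Ldz\,\sqrt{-g}\,R+S_{\rm bulk}+S_{\rm branes}\,.
\eeq
Here $S_{\rm bulk}$ contains any number of minimally coupled SM-singlet
scalars. The SM lives at $z=0$ and couples minimally to the induced metric.
The branes may have tensions of either sign, but carry no curvature terms.
The background is
\beq
ds^2=a(z)^2\left(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2\right),\qquad a(0)=1\,,
\eeq
with $a$ positive and twice continuously differentiable on $[0,L]$. For the
null vector $n=\partial_t+\partial_z$ one has
$R_{MN}n^Mn^N=3a\,(1/a)''$. The null energy condition (NEC) in the bulk
therefore reads
\beq
(1/a)''\ge0\,.
\label{nec}
\eeq
It holds for any scalar potential if the kinetic terms have the usual sign.
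We assume nothing else about $a$.

The graviton modes obey~\cite{DFGK,CEHS}
\beq
-(a^3\psi_n')'=m_n^2a^3\psi_n\,,\qquad \psi_n'(0)=\psi_n'(L)=0\,,\qquad
\int_0^La^3\psi_n^2\,dz=1\,,
\label{modes}
\eeq
and the massive ones interact with matter through
\beq
{\cal L}_{\rm int}=-\sum_{n\ge1}\frac{1}{\Lambda_n}\,h^n_{\mu\nu}T^{\mu\nu}\,,
\qquad \frac1{\Lambda_n^2}=\frac{\psi_n(0)^2}{M_5^3}\,.
\label{int}
\eeq
The RS metric is $1/a=1-kz$, where $k$ is the curvature scale seen on the
TeV brane. Up to corrections suppressed by the square of the hierarchy, it
gives~\cite{DHR}
\beq
m_n=j_nk\,,\qquad \Lambda_n=\Lambda_1\,,\qquad
\Delta\equiv\pi k=0.8199\,m_1\,,
\label{rs}
\eeq
where $j_n$ are the positive zeros of $J_1$ and $\Delta$ is the asymptotic
level spacing. The ratio $k/\Lambda_1$ is the usual curvature parameter.

Grzadkowski and Gunion (GG)~\cite{GG} asked at what energy KK exchange makes
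$W_L^+W_L^-$ scattering violate tree-level unitarity in the RS metric. They
summed the modes lighter than $\rts$ and found numerically a scale $\lbar$
between about 0.6 and 0.85 times the estimate $\lnda$ of naive dimensional
analysis. Later work showed that the full tower reduces the growth of
KK graviton amplitudes to ${\cal O}(s)$, with or without
stabilization~\cite{CFMSS}. De Giorgi and Vogl~\cite{dGV} studied unitarity
in the RS metric with the full tower, for brane scalars and for KK graviton
pairs. For flat extra dimensions, photon scattering was used in~\cite{EHMM},
and coupled SM channels were used in~\cite{AC,AAC}, following~\cite{HW}. In
these works the scale of unitarity violation is computed for a given metric.
Bounds valid for general compactifications have recently been found for
scalar masses~\cite{moduli}. We know of none for the unitarity scale of
brane matter.

In this paper we obtain two such bounds. They follow from two inequalities
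which show that, at fixed $m_1$ and $\Lambda_1$, the flat interval has the
most weakly coupled tower allowed by Eq.~(\ref{nec}). These inequalities,
Eqs.~(\ref{main1}) and (\ref{main2}), are the new ingredients. The
resulting limits are lower than that of GG even though they apply to a much
larger class of models. As in~\cite{GG}, a unitarity limit means an energy by
which the tree amplitude must have received large corrections, from loops or
from new states.

In Sec.~\ref{photon} we compute the photon partial wave and state the first
inequality. Sec.~\ref{widths} treats the graviton widths and the coupled SM
channels, and states the second. Sec.~\ref{results} derives the limits and
compares them with earlier ones. Sec.~\ref{experiment} expresses them through
measurable quantities, and Sec.~\ref{sum} concludes. Both inequalities are
proved in the Appendix.

\section{Photon scattering and KK exchanges}
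\label{photon}

The simplest channel for our purpose is
$\gamma_+\gamma_+\to\gamma_+\gamma_+$, with all helicities equal. It has no
tree-level SM amplitude. The radion and the other scalar modes couple to
$T^\mu_\mu$, which vanishes for photons at this order. There are no
$s$-channel resonances either, because
$\langle0|T^{\mu\nu}|\gamma_+\gamma_+\rangle=0$.

The $t$-channel vertex is, up to a phase,
$\frac12\langle3|\gamma^\mu|1]\langle3|\gamma^\nu|1]$. It is conserved and
traceless, and reduces to $2p^\mu p^\nu$ in the forward direction. By the Fierz
identity the contraction of two such vertices is
$\frac14(2\langle34\rangle[21])^2$, whose modulus is $s^2$. Adding the
$u$-channel graph gives
\beq
{\cal A}=s^2\left[G(-t)+G(-u)\right],\qquad
G(Q^2)\equiv\sum_{n\ge1}\frac{1}{\Lambda_n^2\,(m_n^2+Q^2)}\,.
\label{amp}
\eeq
The sum converges, so no truncation is needed. Like GG, we leave out the
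massless graviton. With any infrared regulator its contribution has the same
sign, and could only strengthen the bound. Including the factor $1/2$ for
identical particles, the $J=0$ partial wave is
\beq
a_0=\frac1{64\pi}\int_{-1}^1{\cal A}\,d\cos\theta
=\frac{s}{16\pi}\int_0^sG(Q^2)\,dQ^2
=\frac s{16\pi}\sum_{n\ge1}\frac1{\Lambda_n^2}\ln\left(1+\frac s{m_n^2}\right).
\label{a0}
\eeq
It is real and increases with $s$. Unitarity requires $a_0\le1/2$.

Our first result is that, {\em for every warp factor obeying
Eq.~(\ref{nec}) and every $Q^2\ge0$,}
\beq
G(Q^2)\ \ge\ \frac1{\Lambda_1^2}\sum_{n\ge1}\frac1{n^2m_1^2+Q^2}\,,
\label{main1}
\eeq
{\em with equality only if $a$ is constant.} The right side is the value of
$G$ on a flat interval with the same $m_1$ and $\Lambda_1$.

A theorem of Ashbaugh and Benguria~\cite{AB}, applied to the operator
(\ref{partner}) below, gives $m_n\le nm_1$. This is not enough to prove
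Eq.~(\ref{main1}), because an individual mode can be localized away from the
brane and almost decouple. The proof in Appendix~\ref{appA} treats masses and
couplings together.

Inserting Eq.~(\ref{main1}) in Eq.~(\ref{a0}) and using the product formula
for $\sinh$, we find
\beq
a_0\ \ge\ \frac{s}{16\pi\Lambda_1^2}\,\ln\frac{\sinh\pi y}{\pi y}\,,
\qquad y\equiv\frac{\rts}{m_1}\,.
\label{a0gen}
\eeq
For the RS spectrum the tower can be summed exactly, as is known for the
propagator~\cite{Kis}. The product formula for the Bessel function gives
\beq
a_0^{\rm RS}=\frac{s}{16\pi\Lambda_1^2}\,\ln\frac{2I_1(j_1y)}{j_1y}\,,
\qquad j_1=3.8317\,.
\label{a0rs}
\eeq

\section{Graviton widths and coupled channels}
\label{widths}

The $t$-channel exchange does not benefit from the large number of SM
species, but the $s$ channel does. Well above the top mass, the width of
the $n$th graviton into SM pairs is~\cite{HLZ}
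\beq
\Gamma_n=\frac{N\,m_n^3}{960\pi\Lambda_n^2}\,,\qquad N=N_S+3N_F+12N_V=283\,,
\label{width}
\eeq
where $N_S=4$, $N_F=45$ and $N_V=12$ count real scalars, Weyl fermions and
vectors.

All the modes couple to the same operator $T^{\mu\nu}$. At a given energy
${\cal E}$ and given $J_z$, they therefore couple to a single combination
$|{\cal E}\rangle$ of the $J=2$ two-particle states. This is the combination
used in~\cite{HW,AC}. Normalize it by
$\langle{\cal E}|{\cal E}'\rangle=\delta({\cal E}-{\cal E}')$, so that
$\Gamma_n=2\pi|\langle n|H_{\rm int}|m_n\rangle|^2$. A wave packet
$\int d{\cal E}\,g({\cal E})|{\cal E}\rangle$ converts into the $n$th graviton
with tree amplitude $-2\pi i\,g(m_n)\langle n|H_{\rm int}|m_n\rangle$. For a
normalized packet spread evenly over the window $W=[E,E+w]$, the total
conversion probability is then
\beq
\pcal(W)=\frac{2\pi}{w}\sum_{m_n\in W}\Gamma_n\,.
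\label{prob}
\eeq
Unitarity requires $\pcal\le1$. This is the usual bound of $1/2$ on an
inelastic partial wave~\cite{DH}. In nuclear physics it appears as the bound
on the transmission coefficient, $2\pi$ times the mean width over the mean
spacing~\cite{BW}.

A packet tuned to one narrow resonance can always make $\pcal>1$, and the
Breit-Wigner width cures that violation. We therefore use only windows with
$w\gg m_1$. We also require the violation to occur in {\em every} such window
above the limit, so that it cannot be blamed on an isolated state.

Our second result controls the sum in Eq.~(\ref{prob}). {\em There is a
numerical constant $C$, the same for all warp factors obeying
Eq.~(\ref{nec}), such that}
\beq
\sum_{E\le m_n\le E+w}\frac1{\Lambda_n^2}\ \ge\
\frac1{\Lambda_1^2}\left(\frac w{m_1}-C\right)
\qquad\mbox{\em whenever}\quad m_1\le w\le E\,.
\label{main2}
\eeq
The flat interval shows that the coefficient of $w/m_1$ cannot be increased,
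and that a constant must be subtracted. The proof is in
Appendix~\ref{appB}.

It is important that $C$ does not depend on the geometry. For one fixed
metric, the large-$n$ behavior of the modes would suffice. But that behavior
may set in only far above the cutoff, so it gives no bound when only $m_1$
and $\Lambda_1$ are known.

\section{Results for the cutoff}
\label{results}

We begin with the photon channel. By Eq.~(\ref{a0gen}), tree-level unitarity
fails in every model of our class once $\rts>\lbar_0$, where
\beq
y_0^2\,\ln\frac{\sinh\pi y_0}{\pi y_0}=\frac{8\pi\Lambda_1^2}{m_1^2}\,,
\qquad \lbar_0=y_0\,m_1\,.
\label{lam0}
\eeq
This holds for all values of $m_1/\Lambda_1$. On the flat interval the photon
amplitude reaches $a_0=1/2$ exactly at $\lbar_0$. For $m_1\ll\Lambda_1$ we
have $\lbar_0\to2\,(m_1\Lambda_1^2)^{1/3}$.

Let us show that $\lbar_0$ is below the GG scale for every curvature. For
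$s\gg m_W^2$ and narrow gravitons, the KK contribution to their $J=0$ wave
is\footnote{The entries of Table~I of~\cite{GG} correspond to
$\Lambda_1^2=2\widehat\Lambda_W^2$. We use this identification throughout, so
that the comparison is made at equal graviton coupling. It gives
$\lnda^3=8\pi^2\Delta\Lambda_1^2$.}
\beq
a_0^W=\frac{s}{16\pi\Lambda_1^2}\sum_n\int_0^1d\tau\,
\frac{1-\tau+\tau^2/6}{\tau+m_n^2/s}\,,\qquad \tau=-t/s\,.
\label{a0w}
\eeq
GG keep the terms with $m_n<\rts$. With all terms kept, Eq.~(\ref{a0w}) is
also the KK part of the wave for a light brane scalar, the case considered
in~\cite{dGV}. The numerator lies between 0 and 1 and has integral $5/9$. The
denominator increases with $\tau$. Each term is therefore smaller than
\beq
\int_0^{5/9}\frac{d\tau}{\tau+m_n^2/s}=\ln\left(1+\frac{5s}{9m_n^2}\right).
\eeq
Since $j_n>n\pi$, we have $m_n^2>0.672\,n^2m_1^2>\frac59n^2m_1^2$. Summing
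over $n$, with or without truncation, we obtain for all $s>0$
\beq
a_0^W\ <\ \frac{s}{16\pi\Lambda_1^2}\ln\frac{\sinh\pi y}{\pi y}\ <\ a_0^{\rm RS}\,.
\eeq
Thus the limit (\ref{lam0}), which assumes no particular metric, is already
stronger than the GG limit. The RS photon limit from Eq.~(\ref{a0rs}) is
stronger still.

We turn to the coupled channels. Take $w=\sqrt{m_1E}$ with $E\ge m_1$. Then
Eqs.~(\ref{width})--(\ref{main2}) give
\beq
\pcal\ \ge\ \left(\frac E{\lbar_2}\right)^3\left(1-C\sqrt{\frac{m_1}E}\right),
\qquad \lbar_2\equiv\left(\frac{480}{N}\,m_1\Lambda_1^2\right)^{1/3}.
\label{lam2}
\eeq
We may take $C\ge1$. It follows that $\pcal>1$ in every one of these windows
with
\beq
E>\left(\sqrt{\lbar_2}+C\sqrt{m_1}\right)^2 .
\label{lam2b}
\eeq
As $m_1/\Lambda_1\to0$, the right side tends to
$\lbar_2=1.19\,(m_1\Lambda_1^2)^{1/3}$ with a relative error that is uniform
over all geometries. On the flat interval
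$\pcal=(E/\lbar_2)^3[1+{\cal O}(\sqrt{m_1/E})]$, so the coefficient is
optimal for this channel. For the RS spectrum one has directly
$\pcal\simeq NE^3/(480\Delta\Lambda_1^2)$.

To compare the various limits at small curvature, replace the RS sums by
$\int dm/\Delta$. The $J=0$ waves become
$a_0=b\,s^{3/2}/(16\pi\Delta\Lambda_1^2)$. For photons $b=\pi$, and for
Eq.~(\ref{a0w}) with the full tower $b=7\pi/10$. With the GG truncation,
\beq
b=2\int_0^1\left(1-v^2+\frac{v^4}6\right){\rm arccot}\,v\;dv
=\frac{7(\pi-1)}{20}+\frac{41}{30}\ln2=1.697\,.
\eeq
The last value gives $\lbar/\lnda=0.57$, in agreement with the value of about
0.6 reported in~\cite{GG}. The results are collected in Table~\ref{coeff}.
The coupled-channel limit for the RS metric is $0.49$ times the GG limit, or
$0.28\,\lnda$.

\begin{table}[t]
\begin{tabular}{|l||c|c|}
\hline
channel and condition & RS metric & any warp factor\\
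\hline\hline
$W_L^+W_L^-$, $a_0\le1/2$, truncated tower~\cite{GG} & 2.30 & \\
$W_L^+W_L^-$ or brane scalar, $a_0\le1/2$, full tower & 2.11 & \\
coupled SM channels, ${\rm Im}\,a_2\le1$ (condition of~\cite{AAC}) & 1.77 & \\
\hline
$\gamma_+\gamma_+$, $a_0\le1/2$ & 1.87 & $\le2$\\
coupled SM channels, $\pcal\le1$ & 1.12 & $\le1.19$\\
\hline
\end{tabular}
\caption{Unitarity limits in units of $(m_1\Lambda_1^2)^{1/3}$ for
$m_1\ll\Lambda_1$. The first three rows apply earlier prescriptions, in our
normalization.}
\label{coeff}
\end{table}

The third row of the table needs a comment. Antoniadis, Atkins and
Calmet~\cite{AAC} imposed ${\rm Im}\,a_2\le1$ on the same coupled state, for
two or more flat dimensions. An isolated resonance contributes $\pi\Gamma_n/2$
to $\int{\rm Im}\,a_2\,d{\cal E}$, so their condition amounts to $\pcal\le4$.
Bounding the production amplitude instead lowers the limit by a factor
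$4^{1/3}$. One can also get small numbers from ${\rm Re}\,a_2$ by ending the
tower just below $\rts$~\cite{AC}, but these depend strongly on where it is
ended~\cite{AAC}. Eq.~(\ref{prob}) involves only the modes inside the window
and has no such dependence.

\section{Cutoff Determination from Experiment}
\label{experiment}

Both limits can be written in terms of the first resonance alone. Its
two-photon width is $\Gamma_{\gamma\gamma}=m_1^3/(80\pi\Lambda_1^2)$. For
$m_1\gg m_t$ its SM width $\Gamma_1$ is given by Eq.~(\ref{width}). Hence
\beq
y_0^2\,\ln\frac{\sinh\pi y_0}{\pi y_0}=\frac{m_1}{10\,\Gamma_{\gamma\gamma}}\,,
\qquad\qquad
\lbar_2=m_1\left(\frac{m_1}{2\pi\Gamma_1}\right)^{1/3}.
\label{obs}
\eeq
These relations contain neither the 5D Planck mass nor the curvature. If the
resonance is too narrow to resolve, its production rate determines
$\Lambda_1$ instead. The lightest mode must be correctly identified, since
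Eqs.~(\ref{main1}) and (\ref{main2}) refer to it.

Table~\ref{values} evaluates the closed formulas for three couplings. For
example, a lightest graviton at 5~TeV with $\Gamma_1/m_1=1.4\%$ would imply
that tree-level unitarity fails by about 21~TeV, whatever the warp factor.
The RS and general photon limits differ by only about 5\%, so little is lost
by not knowing the metric. The coupled-channel limit needs many resonances
below the cutoff. For the weakest coupling in the table, its leading-order RS
value is $9.8\,m_1$.

\begin{table}[t]
\begin{tabular}{|l||c|c|c|}
\hline
$m_1/\Lambda_1$ & 0.383 & 0.192 & 0.0383\\
corresponding RS curvature $k/\Lambda_1$ & 0.1 & 0.05 & 0.01\\
$\Gamma_1/m_1$ & $1.4\times10^{-2}$ & $3.4\times10^{-3}$ & $1.4\times10^{-4}$\\
\hline\hline
photon limit$/m_1$, any warp factor, Eq.~(\ref{lam0}) & 4.2 & 6.4 & 18\\
photon limit$/m_1$, RS metric, Eq.~(\ref{a0rs}) & 4.0 & 6.1 & 17\\
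\hline
\end{tabular}
\caption{Limits on $\rts$ from $\gamma_+\gamma_+$ scattering.}
\label{values}
\end{table}

\section{Summary and Conclusions}
\label{sum}

We have shown that the lightest KK graviton bounds the strength of the whole
tower from below in any regular 5D warped model obeying the NEC. The bound
holds for spacelike exchange, Eq.~(\ref{main1}), and for production in any
broad mass window, Eq.~(\ref{main2}). The first form gives an explicit
unitarity limit that is lower than the GG limit at every curvature. The
second gives a limit that is lower by about a factor of two at small
curvature. Neither depends on the Higgs or radion mass.

Some condition like the NEC is necessary. A deep interior minimum of $a$,
which Eq.~(\ref{nec}) forbids, can make $m_1$ arbitrarily small while
$\Lambda_1$ and the cutoff stay finite, as in bigravity
models~\cite{Kogan}.

Our results have three limitations. They concern tree amplitudes of the
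two-derivative theory, with the SM on an end brane. We have not evaluated the
constant $C$, so for a general metric the coupled-channel limit is a uniform
asymptotic statement, and Eq.~(\ref{lam0}) is the one to use at a given finite
coupling. Finally, we have not included pairs of KK
gravitons~\cite{CFMSS,dGV} or compared numerically with those channels. Adding
channels can only lower the limits.

\appendix
\section*{APPENDIX: Derivations of the key results}

We first put the mode equation in a convenient form, using the well-known
supersymmetric partner of the graviton problem (see, {\it e.g.},
\cite{CSW}). For $n\ge1$ let $u_n=-a^{3/2}\psi_n'/m_n$. From
Eq.~(\ref{modes}), the $u_n$ are the complete orthonormal set of
eigenfunctions of
\beq
H=-\frac{d^2}{dz^2}+V\,,\qquad
V=a^{3/2}(a^{-3/2})''=\frac32\,a\left(\frac1a\right)''+\frac34\left(\frac{a'}a\right)^2,
\label{partner}
\eeq
with $u_n(0)=u_n(L)=0$ and eigenvalues $m_n^2$. They satisfy
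\beq
u_n'(0)=m_n\psi_n(0)\,.
\label{slope}
\eeq
The NEC gives $V\ge0$, and $V\equiv0$ only if $a$ is constant. We use no other
property of $V$ apart from continuity. Below we write $m=m_1$ and $u=u_1$,
with $u>0$ in the interior.

\section{The exchange inequality}
\label{appA}

We compare with the flat problem having the same $m$, whose quantities carry
a bar: $\bar V=0$, $\bar L=\pi/m$ and $\bar u=\sqrt{2m/\pi}\,\sin mz$. The
method adapts two ideas from geometric analysis, the differential inequality
for an isoperimetric profile~\cite{BP} and comparison by
rearrangement~\cite{Talenti}.

{\em Step 1: comparison of ground states.}
In each problem use the coordinate $x=\int_0^zu^2\,dz'$, which runs from 0 to
1, and let $P(x)=u^3$. Then $P_x=3u'$ and
\beq
P_{xx}=\frac{3u''}{u^2}=3(V-m^2)P^{-1/3}\,,\qquad P(0)=P(1)=0\,.
\label{profile}
\eeq
If $P-\bar P$ had a positive interior maximum, at that point we would have
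\[
0\ge(P-\bar P)_{xx}\ge3m^2\left(\bar P^{-1/3}-P^{-1/3}\right)>0\,.
\]
This is impossible, so $P\le\bar P$ on $[0,1]$.

{\em Step 2: a representation of $G$.}
For $\mu\ge0$ let $Y_\mu$ solve $Y''=(V+\mu)Y$ with $Y(0)=1$ and $Y(L)=0$.
Since $V+\mu\ge0$, it exists and is positive on $[0,L)$. Green's identity
gives $\int Y_\mu u_n\,dz=u_n'(0)/(m_n^2+\mu)$. By Parseval's identity and
Eq.~(\ref{slope}),
\beq
\int_0^LY_0Y_\mu\,dz=\sum_{n\ge1}\frac{\psi_n(0)^2}{m_n^2+\mu}=M_5^3\,G(\mu)\,.
\label{parseval}
\eeq
Define the Wronskian $f^\mu=(u'Y_\mu-uY_\mu')/u'(0)$. It equals 1 at $z=0$ and
0 at $z=L$, and its $z$ derivative is $-(m^2+\mu)\,uY_\mu/u'(0)$. In terms of
$x$,
\beq
f^\mu_x=-\frac{m^2+\mu}{u'(0)}\,\frac{Y_\mu}u\,,\qquad
f^\mu_{xx}=(m^2+\mu)\,P^{-4/3}f^\mu\,.
\label{feq}
\eeq
So $f^\mu$ is decreasing, positive and strictly convex for $0<x<1$.
Eqs.~(\ref{int}), (\ref{slope}), (\ref{parseval}) and (\ref{feq}) combine to
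give
\beq
\int_0^1f^0_x\,f^\mu_x\,dx=(m^2+\mu)\,\Lambda_1^2\,G(\mu)\,.
\label{rep}
\eeq

{\em Step 3: comparison of $G$.}
The difference $f^\mu-\bar f^\mu$ vanishes at both ends. At a positive interior
maximum we would have $f^\mu>\bar f^\mu>0$ and $P^{-4/3}\ge\bar P^{-4/3}$.
Eq.~(\ref{feq}) would then make its second derivative positive. Hence
$f^\mu\le\bar f^\mu$.

Now write
$f^0_xf^\mu_x-\bar f^0_x\bar f^\mu_x
=(f^0-\bar f^0)_xf^\mu_x+\bar f^0_x(f^\mu-\bar f^\mu)_x$
and integrate by parts:
\beq
\int_0^1\left(f^0_xf^\mu_x-\bar f^0_x\bar f^\mu_x\right)dx
=\int_0^1\left[(\bar f^0-f^0)\,f^\mu_{xx}
+(\bar f^\mu-f^\mu)\,\bar f^0_{xx}\right]dx\ \ge\ 0\,.
\label{byparts}
\eeq
The boundary terms vanish. Near $x=0$ we have $x\propto z^3$, so that
$1-f={\cal O}(x^{2/3})$ and $f_x={\cal O}(x^{-1/3})$. Near $x=1$ the function
$f$ tends to zero and $f_x$ is bounded.

In the flat problem $\bar m_n=nm$ and all the $\bar\Lambda_n$ are equal.
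Eqs.~(\ref{rep}) and (\ref{byparts}) with $\mu=Q^2$ therefore give
Eq.~(\ref{main1}). Equality requires $f^0=\bar f^0$. This implies $P=\bar P$
by Eq.~(\ref{feq}), and then $V\equiv0$ by Eq.~(\ref{profile}). The proof is
complete.

\section{The window inequality}
\label{appB}

The idea is to find a region of length $\sim1/m$ in which no mode can be
large unless it couples to the brane, and then to count the modes in that
region. We use Pr\"ufer variables, Sonin's monotonicity argument~\cite{Szego},
and a plane-wave average of the kind used by Kr\"oger~\cite{Kroger}. The letter
$C$ denotes numerical constants, which may change from line to line but never
depend on $V$, $L$, $E$ or $w$.

For $p\ge m$ let $\varphi_p$ solve $-\varphi_p''+V\varphi_p=p^2\varphi_p$ with
$\varphi_p(0)=0$ and $\varphi_p'(0)=1$. Thus
$u_n=m_n\psi_n(0)\,\varphi_{m_n}$. Define
\beq
r_p=\left(\varphi_p'^2+p^2\varphi_p^2\right)^{1/2},\qquad
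r_p'=V\varphi_p\varphi_p'/r_p\,.
\label{rp}
\eeq
For $p=m$ we drop the subscript and set $m\varphi=r\sin\vartheta$ and
$\varphi'=r\cos\vartheta$. The angle runs from 0 at $z=0$ to $\pi$ at $z=L$,
and
\beq
\vartheta'=m-\frac Vm\sin^2\vartheta\le m\,,\qquad
r'=V\varphi\cos\vartheta=\frac{V}{2m}\,r\sin2\vartheta\,.
\label{prufer}
\eeq
Let $z_1$ and $z_2$ be the first points at which $\vartheta=\pi/4$ and
$\vartheta=\pi/2$.

{\em Step 1: the amplitude of the ground state.}
On $[0,z_2]$ the function $r$ is nondecreasing, so
$r\le r(z_2)=m\varphi(z_2)$. For $z\in[0,L]$ with $|z-z_2|\le\pi/2m$,
\[
\varphi(z)=\varphi(z_2)\cos m(z-z_2)
+\int_{z_2}^z\frac{\sin m(z-z')}m\,V\varphi\,dz'
\ \ge\ \varphi(z_2)\cos m(z-z_2)\,.
\]
Since $\varphi$ vanishes at both ends, the whole range $|z-z_2|\le\pi/2m$ lies
in $[0,L]$. Hence $\|\varphi\|^2\ge\pi\varphi(z_2)^2/2m$. We also have
$\|\varphi\|^{-2}=m^2\psi_1(0)^2$, and therefore
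\beq
r^2\le R^2\equiv\frac{2m}{\pi\psi_1(0)^2}\qquad\mbox{on }[0,z_2]\,.
\label{R}
\eeq

{\em Step 2: the amplitudes of the higher modes.}
Let $p>m$. The ratio $h=\varphi_p/\varphi$ starts with $h=1$ and $h'=0$. It obeys
$h''+2(\varphi'/\varphi)h'+(p^2-m^2)h=0$, so on $(0,z_1]$
\[
\left[h'^2+(p^2-m^2)h^2\right]'=-4\,(\varphi'/\varphi)\,h'^2\le0\,.
\]
Thus $|\varphi_p|\le\varphi$ there, and this is trivially true for $p=m$.
Eq.~(\ref{rp}) now gives two bounds on $[0,z_1]$:
\[
r_p'\le V\varphi\qquad\mbox{and}\qquad r_p'\le Vr_p/2p\,.
\]
Define $\delta\in(0,\pi/4]$ by $\sin2\delta=m/p$, and let
$D=r_p-r/\cos\delta$. Where $\vartheta\le\delta$, the first bound and
Eq.~(\ref{prufer}) give $D'\le0$. Where $\delta\le\vartheta\le\pi/4$, the second
bound and Eq.~(\ref{prufer}) give $D'\le VD/2p$. Since $D(0)<0$, Gr\"onwall's
inequality shows that $D\le0$ on all of $[0,z_1]$. Using
$\tan\delta\le\sin2\delta$, we conclude that
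\beq
r_p^2\le R^2\left(1+m^2/p^2\right)\qquad\mbox{on }[0,z_1]\,.
\label{rpbound}
\eeq

{\em Step 3: a test function.}
Let $\ell=\pi/8m$ and $K=[z_1-\ell,z_1]$. Because $\vartheta'\le m$, we have
$z_1\ge2\ell$, and $\pi/8\le\vartheta\le\pi/4$ on $K$. So on $K$ we have
$0<\varphi'/\varphi<3m$, and $\varphi$ varies by at most a factor
$e^{3\pi/8}$. Set
\[
\chi=c\,\varphi\,\eta\,,\qquad
\eta=\sin^2\left[\pi(z-z_1)/\ell\right]\ \mbox{on }K\,,\qquad
\eta=0\ \mbox{elsewhere}\,,
\]
with $c$ fixed by $\|\chi\|=1$. Then $c\varphi\le C\sqrt m$ on $K$. The function
$\chi$ is in the domain of $H$, and
$H\chi=m^2\chi-c\,(2\varphi'\eta'+\varphi\eta'')$, which does not contain $V$.
It follows that
\beq
\|\chi'\|\le Cm\,,\qquad \|H\chi\|\le Cm^2\,,\qquad
\int V\chi^2\,dz\le\langle\chi,H\chi\rangle\le Cm^2\,.
\label{chi}
\eeq
Multiplying the equation for $\varphi_p$ by $\chi^2\varphi_p$ and integrating
by parts gives
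\[
2p^2\int\chi^2\varphi_p^2\,dz=\int\left(\chi^2r_p^2+V\chi^2\varphi_p^2
+2\chi\chi'\varphi_p\varphi_p'\right)dz\ \le\ R^2\left(1+\frac{Cm}p\right).
\]
Here we used Eqs.~(\ref{rpbound}) and (\ref{chi}), together with
$\varphi_p^2\le r_p^2/p^2$ and $2|\varphi_p\varphi_p'|\le r_p^2/p$. Setting
$p=m_n$ and inserting $R$ from Eq.~(\ref{R}), we obtain
\beq
\int\chi^2u_n^2\,dz\ \le\ \frac m\pi\,\frac{\Lambda_1^2}{\Lambda_n^2}
\left(1+\frac{Cm}{m_n}\right).
\label{upper}
\eeq

{\em Step 4: counting the modes.}
The states $e_q=\chi e^{iqz}$ have unit norm. By Plancherel's identity,
\beq
\int\chi^2u_n^2\,dz=\int_{-\infty}^\infty\frac{dq}{2\pi}\,
|\langle u_n,e_q\rangle|^2\,.
\label{planch}
\eeq
We have $(H-q^2)e_q=(H\chi-2iq\chi')\,e^{iqz}$. By Eq.~(\ref{chi}), its norm is
at most $Cm|q|$ for $|q|\ge m$. Suppose that $|q|$ lies in $W=[E,E+w]$, at a
distance $d$ from the nearer edge. Every $m_n\notin W$ then has
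$|m_n^2-q^2|\ge d|q|$, and so
\[
\sum_{m_n\notin W}|\langle u_n,e_q\rangle|^2\le\min\left(1,\frac{C^2m^2}{d^2}\right).
\]
The integral of the right side over $d>0$ is $2Cm$. We sum
Eq.~(\ref{planch}) over $m_n\in W$, keep only $|q|\in W$ with both signs of
$q$, and use completeness. The result is
\beq
\sum_{m_n\in W}\int\chi^2u_n^2\,dz\ \ge\ \frac{w-Cm}\pi\,.
\label{lower}
\eeq
Eqs.~(\ref{upper}) and (\ref{lower}) give
\[
\sum_{m_n\in W}\frac{\Lambda_1^2}{\Lambda_n^2}\ \ge\ \frac{w/m-C}{1+Cm/E}\,.
\]
Since $w\le E$, the right side is at least $w/m$ minus a numerical constant.
This proves Eq.~(\ref{main2}).

\end{document}
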